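\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\def\P{\mathbb{P}}
\def\Pr{\mathbf{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\rad{\varrho}
\def\eps{\varepsilon}
\def\ob{\mathcal{O}}
\def\clu{\mathcal{C}_\infty}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Ball clearing among quenched Bernoulli obstacles\\ by an exchange of two cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider simple random walk on $\Z^d$, $d\ge2$, killed by Bernoulli obstacles whose complement percolates. Ding and Xu showed that, in a typical environment, the walk conditioned to survive until time $n$ localizes in a ball of volume about $d\log_{1/p}n$. Ding, Fukushima, Sun and Xu then proved that this ball contains no obstacle away from its boundary, and found the limiting one-time distributions of the walk. We give a short proof of both of the latter results. If the ball contains an obstacle, one test function shows that its principal eigenvalue increases when we open a cube around the obstacle and close a much larger, nearly vacant cube near the boundary. Independence and a union bound over the two cubes finish the proof.
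\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Model and main results}

Fix $d\ge2$ and $p\in(p_c(\Z^d),1)$, where $p_c(\Z^d)$ is the site percolation threshold. Under $\P$, each site of $\Z^d$ is independently \emph{open} with probability $p$ and carries an \emph{obstacle} otherwise. Let $\ob$ be the set of obstacles, let $\clu$ be the infinite open cluster, and put $\widehat\P=\P(\,\cdot\mid 0\in\clu)$. We say that an event holds \emph{with high probability} if its $\widehat\P$-probability tends to one as $n\to\infty$.

Let $(S_t)_{t\ge0}$ be discrete time simple random walk. Its law is $\Pr^x$ when it starts at $x$, and $\Pr=\Pr^0$. Its lifetime is $\tau=\inf\{t\ge0:S_t\in\ob\}$. Write $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$ and
\[
\rad=\rad_n=\big\lfloor(\omega_d^{-1}d\log_{1/p}n)^{1/d}\big\rfloor ,
\]
where $\omega_d$ is the volume of the Euclidean unit ball. The results below concern the ball given by the following theorem of Ding and Xu \cite[Lemma 6.11 and Remark 6.2]{DX20}, which we quote in the form recorded in \cite[Section 2]{DFSX21}.

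\begin{thmx}\label{thm:DX}
There are constants $a\in(0,1)$ and $C_1\ge1$, depending only on $(d,p)$, and sites $x_n=x_n(\ob)\in\Z^d$, such that with high probability $|x_n|\le C_1n(\log n)^{-2/d}$ and
\begin{equation}\label{eq:DX}
\Pr\big(S_t\notin B(x_n,\rad+\rad^{1-a})\mid\tau>n\big)\le e^{-\rad^a}\qquad\text{for all }t\in[C_1|x_n|,n].
\end{equation}
\end{thmx}

Whether this ball has obstacles in its interior was left open in \cite{DX20}. The next two theorems are the main results of Ding, Fukushima, Sun and Xu \cite{DFSX21}, and our purpose is to prove them more simply. We fix any
\[
0<\kappa<\frac{a}{d+2};
\]
the choice $\kappa=a/(d+3)$, for instance, depends only on $(d,p)$.

\begin{thm}\label{thm:clear}
With high probability, every site of $\cB_n:=B(x_n,\rad-\rad^{1-\kappa})$ is open.
\end{thm}

Let $\phi_1$ and $\phi_2$ be the positive principal Dirichlet eigenfunction of the unit ball of $\R^d$, normalized in $L^1$ and in $L^2$ respectively, and extended by zero.

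\begin{thm}\label{thm:dist}
There is $C=C(d,p,\kappa)$ such that, with high probability,
\begin{gather}
\max_{C|x_n|\le t\le n}\Pr(S_t\notin\cB_n\mid\tau>n)\le C\rad^{-\kappa},\label{eq:loc}\\
\max_{x\in\cB_n:\,|x|_1+n\text{ even}}\Big|\rad^d\,\Pr(S_n=x\mid\tau>n)-2\phi_1\big(\tfrac{x-x_n}{\rad}\big)\Big|\le C\rad^{-\kappa},\label{eq:end}
\end{gather}
and, for all $t\in[C|x_n|,\,n-C\rad^2\log\rad]$,
\begin{equation}\label{eq:bulk}
\max_{x\in\cB_n:\,|x|_1+t\text{ even}}\Big|\rad^d\,\Pr(S_t=x\mid\tau>n)-2\phi_2^2\big(\tfrac{x-x_n}{\rad}\big)\Big|\le C\rad^{-\kappa}.
\end{equation}
\end{thm}

The idea behind Theorem \ref{thm:clear} is as follows. The principal eigenfunction $u$ of the open part of the ball is close to a rescaled $\phi_2$ in mean square, by the spectral gap of the full ball. Suppose that $u$ nevertheless vanishes at an interior site. Then on some scale $r$ the obstacles around that site absorb a flux of order nearly $r^{d-2}$, and opening a cube of that size raises the eigenvalue correspondingly. Near the boundary of the ball $u$ is small, so a much larger cube can be closed there at a smaller loss. That cube was almost vacant, which is far less likely than the small cube being entirely vacant. Hence configurations with an interior obstacle are much rarer than configurations with a strictly better eigenvalue, and the latter are already rare.

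Theorem \ref{thm:DX} is the only result on the obstacle model that we use. The remaining inputs are classical facts about percolation, random walk and finite differences, stated in Section \ref{sec:prelim}.

\subsection{Related works}

The quenched problem was developed by Sznitman for Brownian motion among Poissonian obstacles, see \cite{S98}, and his method was brought to the lattice by Antal \cite{A95}. Ding and Xu obtained localization in a region of poly-logarithmic volume \cite{DX19} and then in a single ball \cite{DX20}. For the annealed law, ball clearing is due to Sznitman \cite{S91} and Bolthausen \cite{B94} in two dimensions, and to \cite{DFSX20} and \cite{BC21} in higher dimensions. The monograph \cite{K16} places these results in the setting of the parabolic Anderson model.

The closest work is of course \cite{DFSX21}. From it we take the reduction to an estimate on configurations with a large eigenvalue, the principle of removing obstacles inside while adding others where the eigenfunction is small, and the use of an eigenfunction expansion in a time window. Resampling a region of low obstacle density appears in \cite[Lemma 2.1]{DFSX20}. Defining the eigenvalue threshold as a quantile, and comparing with the strategy of walking straight to a good island, are ideas from \cite{DX19,DX20}.

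In \cite{DFSX21} removal and addition give two separate tail estimates. The first selects a ball from a nested sequence, counts the obstacles in it, and bounds the eigenvalue gain through Green functions, a Harnack chain and capacity. The second closes ``truly open'' boxes one at a time, using an isoperimetric inequality, and controls the multiplicity of the resulting map. Both rest on the coarse graining of \cite{DX20}. Here these steps are replaced by Lemma \ref{lem:cubes}. Since we open a whole cube, we never need to know how many obstacles it holds or how they screen each other.

The idea of measuring the gain by the mass that the Laplacian of $u$ gives to a cube comes from free boundary problems. It is the mechanism in the Lipschitz estimate of Brian\c{c}on, Hayouni and Pierre \cite{BHP05}, which follows Alt and Caffarelli \cite{AC81}; see also \cite[Section 3]{BMPV15}. We need no theorem from these papers.

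\subsection{Organization of the paper and notation}

Section \ref{sec:prelim} describes the eigenfunction and the eigenvalue of the localization ball. Section \ref{sec:outline} states the intermediate results and deduces the two theorems from them. Those results are proved in Sections \ref{sec:clear} and \ref{sec:rw}. Appendix \ref{app} contains a routine spectral computation.

Positive constants $C,c$ depend only on $(d,p,\kappa)$ and may change between occurrences. We always assume that $n$ is large. Note that $\log n\asymp\rad^d$ and $\widehat\P\le C\P$. We set
\[
R=\rad+\rad^{1-a},\qquad D=B(0,R),\qquad \eps=\rad^{-a/(d+2)},\qquad h=\rad^{-\kappa},\qquad L=\log\rad .
\]
The choice of $\kappa$ gives
\begin{equation}\label{eq:scales}
h\ge\rad^{-1/4}\qquad\text{and}\qquad \eps L^j=o(h)\quad\text{for every fixed }j .
\end{equation}
A \emph{cube} is a set $K(x,r)=\{y\in\Z^d:|y-x|_\infty\le r\}$ with $x\in\Z^d$ and $r$ a positive integer. We write $S_{[s,t]}=\{S_s,\dots,S_t\}$.

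Let $P$ be the transition operator of the walk on $\ell^2(\Z^d)$, and write $|f|_q$ for the $\ell^q$ norm. The Dirichlet form is
\[
\cE(f)=\langle f,(I-P)f\rangle=\frac1{2d}\sum_{\{v,z\}\text{ edge}}(f(v)-f(z))^2 .
\]
For finite $A\subset\Z^d$, let $P|_A=\mathbf 1_AP\mathbf 1_A$ and let $\lambda_A$ be its largest eigenvalue, with $\lambda_\varnothing=0$. Thus $\lambda_A$ is the norm of $P|_A$ and the maximum of $\langle f,Pf\rangle/|f|_2^2$ over $f$ supported in $A$. It is increasing in $A$.

\section{Preliminaries}\label{sec:prelim}

We use the standard random walk bounds
\begin{equation}\label{eq:rw}
\max_x\Pr(S_s=x)\le C(s+1)^{-d/2},\qquad \Pr(|S_s|_\infty>b\sqrt s)\le2d\,e^{-b^2/2}\quad(b>0).
\end{equation}
Let $\mu_1<\mu_2$ be the first two Dirichlet eigenvalues of $-\frac1{2d}\Delta$ in the unit ball of $\R^d$. By the finite difference estimates of Weinberger \cite{W58}, for $j=1,2$,
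\begin{equation}\label{eq:fd}
\text{the $j$-th largest eigenvalue of }P|_{B(0,r)}\text{ is }1-\mu_jr^{-2}+O(r^{-3}).
\end{equation}
The Bessel function $\phi_2$ is smooth on the closed unit ball and satisfies $\phi_2(y)\asymp1-|y|$ there. In particular it is Lipschitz on $\R^d$.

We also need two facts on supercritical site percolation. The probability that the open cluster of a given site is finite and has at least $m$ sites is at most $C\exp(-cm^{(d-1)/d})$ \cite{KZ90,GM90}. The probability that $v$ and $y$ are connected, but not by an open path of length at most $C|v-y|$, is at most $Ce^{-c|v-y|}$ \cite[Theorem 1.1]{AP96}. (The latter is written for bonds and holds equally for sites.) Put $M=\log^3n$.

\begin{lemma}\label{lem:perc}
With high probability, any two sites $v,y\in B(0,2n)$ whose open clusters have at least $M$ sites are joined by an open path of length at most $C(|v-y|+M)$.
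\end{lemma}
\begin{proof}
By union bounds, with high probability all such sites belong to $\clu$, and all $v,y\in\clu\cap B(0,3n)$ with $|v-y|\ge M$ are joined by an open path of length at most $C|v-y|$. If $|v-y|<M$, go through a site of $\clu$ whose distance from $v$ lies in $[2M,3M]$.
\end{proof}

\noindent\textbf{(a) The eigenfunction.} Call a set $W\subset D$ \emph{admissible} if
\[
\lambda_W\ge\lambda_0:=1-\mu_1\rad^{-2}-\rad^{-2-a}.
\]
For such a set, let $u\ge0$ be a principal eigenfunction of $P|_W$, equal to zero off $W$ and normalized by $|u|_2^2=\rad^d$. Define the \emph{flux} of $u$ by
\[
\nu=Pu-\lambda_Wu .
\]
It is zero on $W$ and equals $Pu$ off $W$, so $\nu\ge0$ and $u\nu=0$. Put $\phi(x)=\phi_2(x/\rad)$ and $t_\eps=\lceil\eps^2\rad^2\rceil$. The following consequence of \eqref{eq:fd} is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:profile}
If $W$ is admissible, the second largest eigenvalue of $P|_W$ is at most $\lambda_W-c\rad^{-2}$, and
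\begin{gather}
|u-\phi|_2^2\le C\eps^{d+2}\rad^d,\label{eq:L2}\\
\phi-C\eps-\sum_{0\le s<t_\eps}P^s\nu\ \le\ u\ \le\ \phi+C\eps\qquad\text{on }\Z^d.\label{eq:pointwise}
\end{gather}
In particular, $u\le C$ and $\nu\le C$.
\end{lemma}

\noindent\textbf{(b) The eigenvalue.} Let
\[
\cV(z)=B(z,R)\setminus\ob,\qquad \cV=\cV(0),\qquad \cW_n=B(x_n,R)\cap\clu\subset\cV(x_n).
\]
The random variable $\lambda_\cV$ takes finitely many values, so there is a number $\lambda_*$ with
\begin{equation}\label{eq:quantile}
\P(\lambda_\cV>\lambda_*)<n^{-d}\rad^{7d^2}\le\P(\lambda_\cV\ge\lambda_*).
\end{equation}
The ball $B(0,\rad-d)$ has at most $\omega_d(\rad-d/2)^d\le d\log_{1/p}n-c\rad^{d-1}$ sites, so it is open with probability at least $n^{-d}e^{c\rad^{d-1}}$. Hence $\lambda_*\ge\lambda_{B(0,\rad-d)}\ge1-\mu_1\rad^{-2}-C\rad^{-3}$. Since $a<1$, this gives
\begin{equation}\label{eq:beta}
\beta_*:=\lambda_*-\tfrac12\rad^{-d-1}\ge\lambda_0 .
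\end{equation}

\begin{lemma}\label{lem:eigenvalue}
With high probability, $\lambda_{\cW_n}\ge\beta_*$.
\end{lemma}
\begin{proof}
Put $N=n\rad^{-d-2}$, $m=\lfloor n/2\rfloor$ and $Z_t=\Pr(\tau>t)$. We bound $Z_n/Z_{n-m}$ from both sides.

\emph{Lower bound.} Call $y$ \emph{good} if
\begin{enumerate}
\item[(i)] $\Pr^y(S_{[0,j]}\subset B(y,2R)\setminus\ob)\ge\lambda_*^j$ for all $j\ge0$, and
\item[(ii)] the open cluster of $y$ has at least $M$ sites.
\end{enumerate}
If $\lambda_\cV\ge\lambda_*$, then (i) holds at a maximum point $y$ of the principal eigenfunction $u$ of $\cV$, because $\lambda_\cV^ju(y)\le u(y)\Pr^y(S_{[0,j]}\subset\cV)$. By \eqref{eq:quantile} and translation invariance, (i) therefore has probability at least $n^{-d}\rad^{7d^2}/|D|$. Both conditions are increasing in the set of open sites, so Harris' inequality gives $\P(y\text{ is good})\ge cn^{-d}\rad^{7d^2-d}$.

Goodness of $y$ depends only on the sites of $B(y,M)$. A ball of radius $N$ thus contains $c(N/M)^d$ sites that are good independently, and it has no good site with probability at most $\exp(-c\rad^{3d^2-3d})\le\exp(-c\log^3n)$. So, with high probability, every $v\in\clu\cap B(0,n)$ has a good site within distance $N$, and by Lemma \ref{lem:perc} it is joined to that site by an open path of length at most $CN$. Following the path and then using (i) gives $\Pr^v(\tau>m)\ge e^{-CN}\lambda_*^m$. By the Markov property,
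\begin{equation}\label{eq:Zlow}
Z_n\ge Z_{n-m}\,e^{-CN}\lambda_*^m .
\end{equation}

\emph{Upper bound.} Call a step of the walk \emph{outer} if one of its endpoints is not in $\cW_n$. A surviving walk stays in $\clu$, and $n-m\ge C_1|x_n|$. By \eqref{eq:DX} and Markov's inequality, with $\Pr(\cdot\mid\tau>n)$-probability at least $1/2$, at most $k=\lceil2ne^{-\rad^a}\rceil$ of the last $m$ steps are outer. Fix a set of $k$ steps that contains the outer ones. Use the operator $P$, of norm one, for these steps, and $P|_{\cW_n}$ for the other $m-k$. Since the walk moves a distance at most $n$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Zup}
Z_n\le2Z_{n-m}\binom mk|B(0,n)|^{1/2}\lambda_{\cW_n}^{m-k}\le Z_{n-m}\,e^{N}\lambda_{\cW_n}^{m-k},
\end{equation}
where we used $\log\binom mk\le Ck\rad^a=o(N)$.

As $k\le N$ and $\lambda_*\ge1/2$, \eqref{eq:Zlow} and \eqref{eq:Zup} imply $\lambda_{\cW_n}^{m-k}\ge e^{-CN}\lambda_*^{m-k}$. Therefore $\lambda_{\cW_n}\ge\lambda_*-C\rad^{-d-2}\ge\beta_*$.
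\end{proof}

\section{Proof Outline}\label{sec:outline}

\subsection{Ball Clearing}

The main estimate compares configurations having an interior obstacle with configurations having a better eigenvalue.

\begin{proposition}\label{prop:clear}
For every $\beta\ge\lambda_0$,
\[
\P\big(\lambda_\cV\ge\beta,\ \ob\cap B(0,\rad-\rad^{1-\kappa})\ne\varnothing\big)\le e^{-(\log\rad)^2}\,\P\big(\lambda_\cV\ge\beta+\rad^{-d-1}\big).
\]
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{thm:clear}]
Take $\beta=\beta_*$, which is allowed by \eqref{eq:beta} and satisfies $\beta_*+\rad^{-d-1}>\lambda_*$. By \eqref{eq:quantile}, the probability that some $z\in B(0,n)$ has both $\lambda_{\cV(z)}\ge\beta_*$ and an obstacle in $B(z,\rad-\rad^{1-\kappa})$ is at most $C\rad^{7d^2}e^{-(\log\rad)^2}$, which tends to zero. With high probability $x_n\in B(0,n)$, and $\lambda_{\cV(x_n)}\ge\lambda_{\cW_n}\ge\beta_*$ by Lemma \ref{lem:eigenvalue}. Hence $\cB_n$ is open.
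\end{proof}

Proposition \ref{prop:clear} follows in a few lines from the next lemma, which is deterministic.

\begin{lemma}\label{lem:cubes}
Let $W\subset D$ be admissible and suppose that $B(0,\rad-\rad^{1-\kappa})\not\subset W$. Then there are disjoint cubes $K,K'\subset D$ such that
\begin{gather}
|K|\ge L^2,\qquad |K'|\ge L|K|,\label{eq:sizes}\\
|K'\setminus W|\le\tfrac{1-p}{2}|K'|,\label{eq:vacant}\\
\lambda_{(W\cup K)\setminus K'}\ge\lambda_W+\rad^{-d-1}.\label{eq:gain}
\end{gather}
\end{lemma}

\subsection{Random Walk Localization}

By Lemma \ref{lem:eigenvalue}, with high probability $\cW_n-x_n$ is admissible. In this subsection and in Section \ref{sec:rw}, $u$ and $\nu$ belong to $\cW_n$, and $\phi$ is recentered so that $\phi(x)=\phi_2((x-x_n)/\rad)$. We write $\cW_n^t$ for the set of $x\in\cW_n$ with $|x|_1+t$ even.

\begin{lemma}\label{lem:uniform}
With high probability, $\cB_n\subset\cW_n$ and $|u-\phi|_\infty\le Ch$.
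\end{lemma}

\begin{lemma}\label{lem:product}
There is a constant $C_2$ such that the following holds with high probability. For every integer $t\in[2C_1|x_n|,n]$ there are a number $\gamma\ge0$ and a function $g:\cW_n^t\to[0,C]$ with $\sum_{\cW_n^t}ug\ge c\rad^d$ and
\begin{equation}\label{eq:product}
\Pr(S_t=x\mid\tau>n)=\gamma\,u(x)g(x)+O(e^{-\rad^a/2}),\qquad x\in\cW_n^t .
\end{equation}
Moreover, $g=1$ if $t=n$, and $g=u+O(\rad^{-1})$ if $t\le n-C_2\rad^2\log\rad$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{thm:dist}]
Summing \eqref{eq:product} and using \eqref{eq:DX}, we get
\begin{equation}\label{eq:normalize}
\gamma\sum_{\cW_n^t}ug=1+O(\rad^{-1}).
\end{equation}
Thus $\gamma\le C\rad^{-d}$. Off $\cB_n$ we have $\phi\le Ch$, and hence $u\le Ch$. Summing \eqref{eq:product} over $\cW_n^t\setminus\cB_n$ and using \eqref{eq:DX} again gives \eqref{eq:loc}.

Let $j=1$ if $t=n$, and $j=2$ if $t\le n-C_2\rad^2\log\rad$. In both cases $ug=\phi^j+O(h)$. A Riemann sum over one parity class gives $\sum_{\cW_n^t}ug=\frac12\rad^d(\int\phi_2^j+O(h))$. By \eqref{eq:normalize} and \eqref{eq:product},
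\[
\rad^d\,\Pr(S_t=x\mid\tau>n)=\frac{2\phi(x)^j}{\int\phi_2^j}+O(h),\qquad x\in\cW_n^t .
\]
Since $\phi_2/\int\phi_2=\phi_1$ and $\int\phi_2^2=1$, this proves \eqref{eq:end} and \eqref{eq:bulk}.
\end{proof}

\section{Ball Clearing}\label{sec:clear}

\subsection{Proof of Lemma \ref{lem:cubes}}

Write $\lambda=\lambda_W$, take $u$ and $\nu$ as in Lemma \ref{lem:profile}, and fix $x\notin W$ with $|x|\le\rad-h\rad$.

\medskip\noindent\emph{Step 1: a cube with a large flux.} We have $u(x)=0$ and $\phi(x)\ge ch$. So \eqref{eq:pointwise} and \eqref{eq:scales} give $\sum_{s<t_\eps}P^s\nu(x)\ge ch$. Since $\sum_{s<t_\eps}(s+1)^{-1}\le CL$, there is $s<t_\eps$ with
\[
P^s\nu(x)\ge\frac{ch}{L(s+1)} .
\]
Put $r=\lceil L\sqrt{s+1}\,\rceil$, so that $L\le r\le CL\eps\rad$. By \eqref{eq:rw} and $\nu\le C$,
\[
P^s\nu(x)\le C(s+1)^{-d/2}\sum_{K(x,r)}\nu+Ce^{-L^2/2}.
\]
The last term is smaller than every power of $1/\rad$, and $\sqrt{s+1}\ge r/(2L)$. Therefore
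\begin{equation}\label{eq:flux}
\sum_{K(x,r)}\nu\ \ge\ \theta\,r^{d-2},\qquad\text{where }\theta:=chL^{1-d}.
\end{equation}
We take $K=K(x,2r)$.

\medskip\noindent\emph{Step 2: a larger, nearly vacant cube where $u$ is small.} Put $\ell=\lceil Lr\rceil$ and $\delta=L^3\eps$, so that $\ell=o(\delta\rad)$. Consider the shell
\[
A=\{v\in\Z^d:\ \delta\rad\le\rad-|v|\le2\delta\rad\}.
\]
On $A$ we have $\phi\asymp\delta$, and so $u\le C\delta$ by \eqref{eq:pointwise}. Since $u$ vanishes off $W$, \eqref{eq:L2} gives
\[
|A\setminus W|\le C\delta^{-2}\eps^{d+2}\rad^d=o(\delta\rad^d).
\]
The shell contains at least $c\delta\rad^d\ell^{-d}$ disjoint cubes of the form $K(y,2\ell)$. One of them must have only $o(\ell^d)$ sites outside $W$. Fix its center $y$ and take $K'=K(y,\ell)$. Then \eqref{eq:sizes} and \eqref{eq:vacant} hold. By \eqref{eq:scales}, both $r$ and $\delta\rad$ are $o(h\rad)$. Hence $K\subset B(0,\rad-h\rad/2)\subset D$, and $K$ is at distance greater than one from $K(y,2\ell)$.

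\medskip\noindent\emph{Step 3: the test function.} Define the cutoffs
\[
w(v)=\min\Big\{1,\Big(2-\frac{|v-x|_\infty}{r}\Big)_+\Big\},\qquad
\eta(v)=\min\Big\{1,\Big(2-\frac{|v-y|_\infty}{\ell}\Big)_+\Big\}.
\]
They satisfy $\cE(w)\le C_0r^{d-2}$ and $\cE(\eta)\le C_0\ell^{d-2}$ for a constant $C_0=C_0(d)$. Let
\[
f=u+bw-\eta u,\qquad b=\theta/C_0 .
\]
This function is supported in $(W\cup K)\setminus K'$ and $0\le f\le C$, so $|f|_2^2\le C\rad^d$.

We evaluate the symmetric form $\cQ(f,g)=\langle f,(P-\lambda)g\rangle$, writing $\cQ(f)=\cQ(f,f)$. We have $\cQ(u,g)=\langle\nu,g\rangle$ for every $g$. As $u\nu=0$, it follows that $\cQ(u)=\cQ(u,\eta u)=0$. Also $\cQ(w,\eta u)=0$, because the supports are at distance greater than one. Thus
\begin{equation}\label{eq:expand}
\cQ(f)=2b\langle\nu,w\rangle+b^2\cQ(w)+\cQ(\eta u).
\end{equation}
Here $\langle\nu,w\rangle\ge\theta r^{d-2}$ by \eqref{eq:flux}, and $\cQ(w)\ge-\cE(w)\ge-C_0r^{d-2}$ because $\lambda\le1$. For the last term, substituting $\lambda u^2=u\,Pu$ gives the usual ground state identity
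\[
\cQ(\eta u)=-\frac1{2d}\sum_{\{v,z\}\text{ edge}}u(v)u(z)\big(\eta(v)-\eta(z)\big)^2 .
\]
Only edges inside $K(y,2\ell)$ contribute, and there $u\le C\delta$. So
\[
\cQ(\eta u)\ge-C\delta^2\ell^{d-2}\ge-CL^{d+4}\eps^2r^{d-2}.
\]
Inserting the three bounds in \eqref{eq:expand} and using \eqref{eq:scales}, we obtain
\[
\cQ(f)\ge\big(\theta^2/C_0-CL^{d+4}\eps^2\big)r^{d-2}\ge c\theta^2 .
\]
Consequently
\[
\lambda_{(W\cup K)\setminus K'}-\lambda\ \ge\ \frac{\cQ(f)}{|f|_2^2}\ \ge\ ch^2L^{2-2d}\rad^{-d}\ \ge\ \rad^{-d-1},
\]
which is \eqref{eq:gain}.\qed

\subsection{Proof of Proposition \ref{prop:clear}}

Let $\beta'=\beta+\rad^{-d-1}$. For a deterministic pair of disjoint cubes $K,K'\subset D$ satisfying \eqref{eq:sizes}, define
\[
F=\{\lambda_{(\cV\cup K)\setminus K'}\ge\beta'\},\qquad G=\big\{|\ob\cap K'|\le\tfrac{1-p}2|K'|\big\}.
\]
By Lemma \ref{lem:cubes}, the event in the proposition implies $F\cap G$ for one of these pairs.

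The event $F$ does not depend on the sites of $K\cup K'$. If $F$ occurs and $K$ is open, then $(\cV\cup K)\setminus K'\subset\cV$, and so $\lambda_\cV\ge\beta'$. Hence $p^{|K|}\P(F)\le\P(\lambda_\cV\ge\beta')$. Hoeffding's inequality gives $\P(G)\le e^{-c|K'|}$. By independence and \eqref{eq:sizes},
\[
\P(F\cap G)\le e^{-c|K'|}p^{-|K|}\,\P(\lambda_\cV\ge\beta')\le e^{-cL^3}\,\P(\lambda_\cV\ge\beta').
\]
There are at most $C\rad^{2d+2}$ pairs, and $C\rad^{2d+2}e^{-cL^3}\le e^{-L^2}$.\qed

\begin{remark}
The factor $e^{-(\log\rad)^2}$ is larger than the stretched exponential one in \cite[Proposition 3.1]{DFSX21}. Any factor that decays faster than all powers of $\rad$ gives the same theorems.
\end{remark}

\section{Random Walk Localization}\label{sec:rw}

We work on the event on which the conclusions of Theorems \ref{thm:DX} and \ref{thm:clear} and of Lemmas \ref{lem:perc} and \ref{lem:eigenvalue} hold.

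\subsection{Uniform convergence of the eigenfunction}

\begin{proof}[\bf Proof of Lemma \ref{lem:uniform}]
By \eqref{eq:L2}, $u$ does not vanish identically on $\cB_n$, so $\cB_n$ meets $\clu$. Since $\cB_n$ is open and connected, $\cB_n\subset\cW_n$. In particular $\nu=0$ on $\cB_n$.

The bound $u\le\phi+Ch$ is contained in \eqref{eq:pointwise}. If $|x-x_n|\le\rad-2h\rad$, then \eqref{eq:rw} gives $P^s\nu(x)\le C\Pr(|S_s|>h\rad)\le Ce^{-ch^2/\eps^2}$ for $s<t_\eps$. As $h/\eps$ is a positive power of $\rad$, \eqref{eq:pointwise} yields $u(x)\ge\phi(x)-C\eps$. At all other sites, $\phi(x)\le Ch$ and $u(x)\ge0$.
\end{proof}

\subsection{Distribution of the random walk}

\begin{proof}[\bf Proof of Lemma \ref{lem:product}]
Write $\lambda=\lambda_{\cW_n}$ and $Q=\lambda^{-1}P|_{\cW_n}$. Multiplication by $(-1)^{|x|_1}$ conjugates $Q$ to $-Q$. By Lemma \ref{lem:profile}, the eigenvalues $\pm1$ are simple, with eigenfunctions $u(x)$ and $(-1)^{|x|_1}u(x)$, and all other eigenvalues have modulus at most $1-c\rad^{-2}$. So, for $f$ supported in $\cW_n^{t\pm j}$ and $x\in\cW_n^t$,
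\begin{equation}\label{eq:spectral}
Q^jf(x)=2\rad^{-d}\langle u,f\rangle\,u(x)+O\big(e^{-cj/\rad^2}|f|_2\big).
\end{equation}

\emph{Step 1: a time window.} Put $T=\lceil\log^5n\rceil$ and $k=\min\{T,n-t\}$. The $\P$-probability that $B(z,\rad/2)$ is open for some $z\in B(0,T)$ is at most $CT^dn^{-c}$. We may therefore assume $|x_n|\ge T$, and then $t-T\ge C_1|x_n|$. By \eqref{eq:DX}, the event $E=\{S_{[t-T,t+k]}\subset\cW_n\}$ satisfies $\Pr(E^c\mid\tau>n)\le3Te^{-\rad^a}$. Define
\begin{align*}
f_-(v)&=\Pr(S_{t-T}=v,\ \tau>t-T)&&\text{for }v\in\cW_n^{t-T},\\
f_+(z)&=\Pr^z(\tau>n-t-k)&&\text{for }z\in\cW_n^{t+k},
\end{align*}
with both functions zero elsewhere. By the Markov property and the symmetry of $Q$,
\[
\Pr(S_t=x,\ E,\ \tau>n)=\lambda^{T+k}\,Q^Tf_-(x)\,Q^kf_+(x).
\]
Normalize by setting $F_-=f_-/|f_-|_1$ and $F_+=f_+/|f_+|_\infty$. Then
\begin{equation}\label{eq:window}
\Pr(S_t=x\mid\tau>n)=\Gamma\,Q^TF_-(x)\,Q^kF_+(x)+O(Te^{-\rad^a}),\qquad
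\Gamma:=\frac{\lambda^{T+k}|f_-|_1|f_+|_\infty}{\Pr(\tau>n)} .
\end{equation}

\emph{Step 2: a crude bound on $\Gamma$.} Take $v\in\cW_n^{t-T}$, and take $z\in\cW_n^{t+k}$ maximizing $f_+$. By Lemma \ref{lem:perc}, there are open paths from $v$ to $x_n$ and from $x_n$ to $z$, each of length at most $CM$. Of $T+k$ steps, an even number $j\ge0$ remains after using these paths. The walk can spend them in a loop at $x_n$ inside $\cW_n$, and this has probability
\[
\lambda^jQ^j(x_n,x_n)\ge\lambda^j\rad^{-d}u(x_n)^2\ge c\rad^{-d}\lambda^{T+k}
\]
by the spectral theorem and Lemma \ref{lem:uniform}. Hence $\Pr^v(S_{T+k}=z,\ \tau>T+k)\ge e^{-CM}\lambda^{T+k}$. Multiplying by $f_-(v)f_+(z)$ and summing over $v$ shows that $\Gamma\le e^{CM}=e^{C\log^3n}$.

\emph{Step 3: conclusion.} We have $|F_-|_2\le1$ and $|F_+|_2\le C\rad^{d/2}$, and $Q$ has norm one. Moreover $e^{-cT/\rad^2}\le e^{-c\log^4n}$, which decays much faster than $\Gamma$ can grow. By \eqref{eq:spectral}, we may therefore replace $Q^TF_-$ in \eqref{eq:window} by a nonnegative multiple of $u$, with a total error $O(e^{-\rad^a/2})$. If $k=T$, we may do the same with $Q^kF_+$. This proves the lemma for $k=T$, with $g=u$.

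If $k<T$, then $t+k=n$ and $F_+$ is the indicator of $\cW_n^n$. We have obtained \eqref{eq:product} with $g=Q^kF_+$. This function is supported in $\cW_n^t$, and
\[
\langle u,g\rangle=\langle u,F_+\rangle\asymp\rad^d
\]
by Lemma \ref{lem:uniform}. For $k\le\rad^2$ we have $g\le\lambda^{-k}\le C$. For $k>\rad^2$, \eqref{eq:rw} and the Cauchy--Schwarz inequality give
\[
g\le\lambda^{-\rad^2}P^{\rad^2}Q^{k-\rad^2}F_+\le C\rad^{-d/2}|F_+|_2\le C .
\]
If $k=0$, then $g=1$ on $\cW_n^t$. Finally, suppose $k\ge C_2\rad^2\log\rad$ with $C_2$ large. Then \eqref{eq:spectral} gives $g=\alpha u+O(\rad^{-1})$, where $\alpha=2\rad^{-d}\langle u,F_+\rangle\asymp1$. In this case we replace $g$ by $g/\alpha$ and $\gamma$ by $\alpha\gamma$.
\end{proof}

\appendix
\section{Estimates for eigenvalues and eigenfunctions}\label{app}

\begin{proof}[\bf Proof of Lemma \ref{lem:profile}]
By \eqref{eq:fd}, the two largest eigenvalues of $P|_D$ are $1-\mu_j\rad^{-2}+O(\rad^{-2-a})$, $j=1,2$. The second eigenvalue of $P|_W$ is at most that of $P|_D$ by the min--max principle. Since $\lambda_W\ge\lambda_0$, the first assertion follows.

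Riemann sums give $|\phi|_2^2=\rad^d+O(\rad^{d-1})$ and $\cE(\phi)=\mu_1\rad^{d-2}+O(\rad^{d-3})$. So each of $f=u$ and $f=\phi$ is nonnegative, is supported in $D$, and satisfies
\[
|f|_2^2=\rad^d(1+O(\rad^{-1})),\qquad\langle f,Pf\rangle\ge(\lambda_D-C\rad^{-2-a})|f|_2^2 .
\]
Let $\psi\ge0$ be the principal eigenfunction of $P|_D$ with $|\psi|_2=1$, and let $f^\perp=f-\langle f,\psi\rangle\psi$. The spectral gap of $P|_D$ gives $\langle f,Pf\rangle\le\lambda_D|f|_2^2-c\rad^{-2}|f^\perp|_2^2$. Hence $|f^\perp|_2^2\le C\rad^{d-a}$. As $\langle f,\psi\rangle\ge0$, it follows that $|f-\rad^{d/2}\psi|_2^2\le C\rad^{d-a}$. Comparing $f=u$ with $f=\phi$ proves \eqref{eq:L2}, because $\rad^{-a}=\eps^{d+2}$.

Let $t=t_\eps$. By \eqref{eq:rw}, the Cauchy--Schwarz inequality and \eqref{eq:L2},
\[
|P^t(u-\phi)|_\infty\le Ct^{-d/4}|u-\phi|_2\le C\eps .
\]
Since $\phi$ is $(C/\rad)$-Lipschitz, $|P^t\phi-\phi|_\infty\le C\sqrt t/\rad\le C\eps$. Therefore
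\begin{equation}\label{eq:smooth}
|P^tu-\phi|_\infty\le C\eps .
\end{equation}
From $\nu\ge0$ we get $u\le\lambda_W^{-t}P^tu\le(1+C\eps^2)P^tu$. From $Pu-u\le\nu$ we get, by telescoping, $P^tu-u\le\sum_{s<t}P^s\nu$. Together with \eqref{eq:smooth}, these two inequalities give \eqref{eq:pointwise}.
\end{proof}

\end{document}
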